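\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Confinement and Superconductivity at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a broad class of weakly coupled conformal field theories in 3+1 dimensions, we show that the vacuum phase reached by a scalar mass deformation is also the thermal phase of a larger conformal field theory, at every temperature. The larger theory is unitary and local and has finitely many fields. It is built by attaching a Banks--Zaks reservoir through a nearly marginal portal, which converts the temperature $T$ into a mass $m\gg T$. One example is a superconductor at all temperatures, with a completely Higgsed gauge factor, stable vortices, and no Landau pole. Another breaks an $SU(k)$ chiral symmetry, for any $k\ge2$. Provided that pure Yang--Mills theory confines at low temperature, this second example also confines static quarks at all temperatures, with a string tension proportional to $T^2$.
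\end{abstract}

\maketitle

\emph{Introduction.}---A gauge theory is expected to forget its vacuum when it is made hot enough. Condensates evaporate~\cite{KL,DJ,Weinberg}, flux tubes dissolve~\cite{Polyakov,Susskind}, and a plasma remains. Weinberg found an exception for condensates, in which a negative quartic coupling to a second multiplet produces a negative thermal mass~\cite{Weinberg}. The second multiplet gains entropy when the first one orders~\cite{Han}. To follow such an effect to infinite temperature one needs a theory without a cutoff. A conformal field theory (CFT) is the cleanest choice, because all of its nonzero temperatures are equivalent~\cite{Chai}.

Local, unitary examples with finitely many fields appeared first in $2+1$ dimensions~\cite{HRS,KP}; for later work see~\cite{SY,CHRS,HCHS}. In $3+1$ dimensions, Chaudhuri, Choi, and Rabinovici found ordered planar gauge theories~\cite{CCR,CR}. Harder and Sharon then showed that some of these fixed points exist at finite rank and are $U(1)$ superfluids at every temperature~\cite{HS}. They also report an independent construction by Komargodski and Popov that breaks $SU(3)_L\times SU(3)_R$, which we know only from their description. In asymptotically free theories, a thermal condensate can partially Higgs the gauge group~\cite{BLS,BMSW} and support topological defects~\cite{MST}.

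Each of these works establishes a scalar condensate in a particular class of models. The two classic gapped phases of a gauge field have been harder to reach. The superconductors of Refs.~\cite{Han,HS} exist only below a cutoff or a Landau pole, and the Higgs phases of Refs.~\cite{BLS,BMSW,MST} leave part of the gauge group as a non-Abelian plasma. Center symmetry can be preserved on a small circle by Polyakov-loop deformations or by nonthermal boundary conditions~\cite{MO,UY}. However, we know of no ultraviolet-complete four-dimensional field theory whose ordinary thermal state confines at every temperature.

Here we give one construction that produces both phases, as well as superfluids. We start from a weakly coupled CFT, the seed, and attach a reservoir with $N$ colors. For every sufficiently large $N$, the number of reservoir flavors can be chosen so that the combined theory is conformal. At temperature $T$ the reservoir gives the seed a scalar mass term of either desired sign, with a scale $m$ such that $T/m\to0$ as $N$ grows. The seed is then effectively cold, whatever the value of $T$, and every robust property of its mass-deformed vacuum holds at all temperatures.

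Several ingredients are borrowed. A large vector sector acts as the bath in Refs.~\cite{Weinberg,KP}, and our reservoir has the field content used in Refs.~\cite{BLS,BMSW}. Coupling an operator to a generalized free field of almost complementary dimension is the mechanism of Ref.~\cite{BRRZ}; see also~\cite{CDS}. The use of flavor numbers to position a fixed point follows Ref.~\cite{HS}. The new steps are to match a local reservoir to a general seed, and to find a range of portal couplings in which the induced mass is large and the backreaction is small. Our standard of argument is the one usual for Banks--Zaks fixed points~\cite{Caswell,BZ}: we take the loop and $1/N$ expansions to be asymptotic to smooth functions of their parameters.

\emph{The theories.}---A seed is a weakly coupled gauge--Yukawa fixed point with three properties.

(i) Its $M$ real scalars $\phi$ have a strictly positive quartic potential $V_S$, and $\phi^2$ is their only bilinear invariant under the gauge and global symmetries.

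(ii) The Jacobian of its $\beta$-functions, with respect to the nonredundant symmetric marginal couplings, is invertible.

(iii) The operator $\phi^2$ has dimension $2+\gamma$, with $\gamma$ small and positive.

The seed is held fixed throughout, and constants in our estimates may depend on it. The reservoir is an $SU(N)$ gauge theory with $N_f=xN$ fundamental Dirac fermions and one fundamental complex scalar $\Phi$. Its 't~Hooft coupling is $\lambda_1=g_1^2N/16\pi^2$. In terms of the equally normalized bilinears
\begin{equation}
\sigma=\frac{\Phi^\dagger\Phi}{\sqrt N}\,,\qquad \cO=\frac{\phi^2}{\sqrt{2M}}\,,
\end{equation}
the full potential is
\begin{equation}\label{eq:V}
V=V_S(\phi)+16\pi^2\Big(\frac u2\,\sigma^2+\zeta\,\sigma\cO\Big)\,.
\end{equation}
The symmetries allow no other marginal interaction between the sectors. Since the portal $\sigma\cO$ is a singlet, every symmetry of the seed remains exact, including its one-form symmetries.

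Our main result is the following. \emph{For any seed, either sign $\pm$, and every sufficiently large $N$, there is an integer $N_f$ for which the theory~(\ref{eq:V}) has a weakly coupled fixed point with a positive potential and}
\begin{equation}\label{eq:range}
N^{-1/4}\le\pm\zeta\le2N^{-1/4}\,.
\end{equation}
\emph{At any $T>0$, the seed sector is in the thermal state of the isolated seed deformed by $\pm\frac12m^2\phi^2$, up to symmetric corrections of relative order $\ve$, where}
\begin{equation}\label{eq:main}
\frac Tm\sim N^{-\frac1{4(2-\gamma)}}\,,\qquad
\ve\equiv\frac{m^4}{NT^4}\sim N^{-\frac{1-\gamma}{2-\gamma}}\,.
\end{equation}
Both ratios vanish at large $N$.

\emph{Matching the reservoir.}---At $N=\infty$ and $\zeta=0$ the reservoir obeys
\begin{equation}\label{eq:res}
\begin{split}
\beta_{\lambda_1}&=-\tfrac23(11-2x)\lambda_1^2+\tfrac23(13x-34)\lambda_1^3\,,\\
\beta_u&=2u^2-6\lambda_1u+\tfrac32\lambda_1^2\,,
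\end{split}
\end{equation}
and $\sigma$ has anomalous dimension $\gamma_\sigma=2u-3\lambda_1$. For $x$ just below $11/2$ there are two fixed points. We take the one with the smaller quartic coupling,
\begin{equation}
\lambda_1\simeq\frac{2(11-2x)}{75}\,,\quad u\simeq\frac{3-\sqrt6}{2}\lambda_1\,,\quad \gamma_\sigma\simeq-\sqrt6\,\lambda_1\,.
\end{equation}
It has $u>0$ and $\gamma_\sigma<0$. Its Jacobian is invertible, with eigenvalues $25\lambda_1^2$ and $-2\sqrt6\lambda_1$ at leading order.

As $x$ decreases from $11/2$, the function $\gamma_\sigma(x)$ decreases from zero, with $\gamma_\sigma'\simeq4\sqrt6/75$. There is therefore a real number
\begin{equation}
x_0=\frac{11}2-\frac{75}{4\sqrt6}\,\gamma+O(\gamma^2)
\end{equation}
at which $\gamma_\sigma(x_0)=-\gamma$. We define $x_0$ by the exact anomalous dimensions, not by their leading terms. At this value the portal is marginal in the limit $N\to\infty$.

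\emph{Fixed points at finite $N$.}---Set $\eta=N^{-1/2}$, and let $q$ stand for $\lambda_1$, $u$, and the seed couplings. To all loop orders the $\beta$-functions have three properties (End Matter). They contain no negative powers of $\eta$. Both $\beta_q$ and $\beta_\zeta/\zeta$ are even under $(\zeta,\eta)\to(-\zeta,-\eta)$. Finally, $\beta_q$ has no term linear in $\zeta$.

The Jacobian $\partial\beta_q/\partial q$ is invertible at $\zeta=\eta=0$, so the implicit function theorem solves $\beta_q=0$ for $q(x,\zeta,\eta)$. The remaining $\beta$-function is
\begin{equation}\label{eq:reduced}
\frac{\beta_\zeta}{\zeta}=\gamma+\gamma_\sigma(x)+b\,\zeta^2+c\,\zeta\eta+d\,\eta^2+\cdots\,,
\end{equation}
where the omitted terms are at least quartic in $(\zeta,\eta)$. The coefficient $c$ arises at one loop, where it equals $4\sqrt{2/M}$. It is therefore nonzero at weak coupling. We will not need $b$ or $d$.

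Rather than solving Eq.~(\ref{eq:reduced}) for $\zeta$, we solve it for $x$. Since $\gamma_\sigma'(x_0)\neq0$, its zeros lie on a smooth surface
\begin{equation}
X(\zeta,\eta)=x_0+A\zeta^2+B\zeta\eta+C\eta^2+O\big((|\zeta|+\eta)^4\big)\,,
\end{equation}
with $B=-c/\gamma_\sigma'(x_0)\neq0$. A point on this surface is a physical theory when $NX$ is an integer. For $\zeta=\pm tN^{-1/4}$ with $1\le t\le2$,
\begin{equation}\label{eq:integer}
NX=Nx_0+At^2N^{1/2}\pm BtN^{1/4}+O(1)\,.
\end{equation}
As $t$ runs from $1$ to $2$, this continuous function changes by an amount of order $N^{1/2}$ if $A\neq0$, and of order $N^{1/4}$ if $A=0$. In both cases it passes through an integer once $N$ is large, and we take that integer as $N_f$. No genericity assumption is involved.

This establishes the fixed point~(\ref{eq:range}). Its other couplings differ from their decoupled values by $O(N^{-1/2})$. The potential is positive because $u$ and $V_S$ stay strictly positive while $\zeta\to0$.

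\emph{The thermal state.}---We treat the portal in conformal perturbation theory around the product of the two CFTs, with the renormalization scale set to one. The dimensions of $\sigma$ and $\cO$ are $2-\gamma$ and $2+\gamma$, up to $O(N^{-1/2})$.

The isolated reservoir is an ordinary plasma, in which $\Phi$ has the positive thermal mass squared $16\pi^2T^2(u/12+\lambda_1/8)$. Its $N$ components give
\begin{equation}
\langle\sigma\rangle_T=\sqrt N\,s_0\,,\qquad s_0=\frac{T^{2-\gamma}}{12}\big[1+O(\sqrt\gamma)\big]\,.
\end{equation}
Integrating out the reservoir adds to the seed action the cumulant series
\begin{equation}\label{eq:cumulant}
J\!\int\!\cO-\sum_{l\ge2}\frac{(-16\pi^2\zeta)^l}{l!}\int\langle\sigma_1\cdots\sigma_l\rangle_{T}^{\rm c}\,\cO_1\cdots\cO_l\,,
\end{equation}
where $J=16\pi^2\zeta\sqrt N s_0$ and the subscripts label points of $\mathbb R^3\times S^1$. The first term is a mass deformation with the sign of $\zeta$. We define its scale by $|J|=\sqrt{M/2}\;m^{2-\gamma}$, so that it equals $\pm\frac12m^2\phi^2$ for fields renormalized at $m$. Then
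\begin{equation}\label{eq:m}
\Big(\frac mT\Big)^{2-\gamma}=\frac{4\pi^2}{3}\sqrt{\frac{2N}{M}}\;|\zeta|\,\big[1+O(\sqrt\gamma)\big]\,.
\end{equation}
The right side grows as $N^{1/4}$, which gives the first relation in Eq.~(\ref{eq:main}). The exponent $2-\gamma$ resums the large logarithms of $m/T$. The seed's own thermal mass is negligible in comparison, so the sign of the total mass term does not depend on a cancellation.

\emph{Beyond leading order.}---The terms with $l\ge2$ in Eq.~(\ref{eq:cumulant}) are nonlocal. We measure their strength by the integral of the absolute value of the kernel over all points but one. This integral converges at short distances, because a cluster of $n\ge2$ operators is at most as singular as $r^{-n(2-\gamma)}$, and $n(2-\gamma)<4(n-1)$. It converges at long distances because a hot non-Abelian plasma has a finite screening length~\cite{Linde,GPY}. Large-$N$ counting and dimensional analysis then bound the $l$-th kernel by a constant times
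\begin{equation}\label{eq:kernel}
|\zeta|^lN^{1-l/2}T^{4-l(2+\gamma)}=NT^4\Big(\frac{|\zeta|}{\sqrt N\,T^{2+\gamma}}\Big)^{l}.
\end{equation}
In units where $m=1$ the deformed seed has no $N$-dependent coupling. In these units Eq.~(\ref{eq:m}) reads $|\zeta|\sqrt N\,T^{2-\gamma}\sim1$, so the expression in parentheses is of order $1/(NT^4)=\ve$. The $l$-th kernel is therefore $O(\ve^{\,l-1})$, and every term after the mass term vanishes at large $N$.

When these kernels are contracted with seed correlators, their short-distance logarithms rebuild the renormalization group functions used above. At the fixed point they only shift exponents by $O(\zeta^2)$. Between the scales $T$ and $m$ this is an effect of order $N^{-1/2}\log N$, which is smaller than $\ve$.

An expansion around the reservoir's own thermal state could miss a distant minimum of the free energy. In the End Matter we bound the large-$N$ effective potential for all values of $\langle\sigma\rangle$ and show that there is none. The global minimum has $\langle\sigma\rangle=\sqrt Ns_0[1+O(\ve)]$. This completes the derivation of Eq.~(\ref{eq:main}).

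The hierarchy behind the result is $T\ll m\ll N^{1/4}T$. The first inequality makes the seed cold, and the second keeps its energy density far below that of the reservoir scalars. The reservoir can act on the seed only by modulating $J$, and a change of $|J|$ in the cold seed merely rescales $m$. It therefore cannot push the seed across a phase boundary. Any phase of the deformed seed that is stable at low temperature and under small symmetric perturbations is thus realized at large finite $N$, for all $T$.

\emph{Confinement and chiral symmetry breaking.}---Our first seed is a $Spin(K)$ gauge theory with $F=kp$ Weyl fermions $\psi_{i\alpha}$ in the vector representation, where $i=1,\dots,k$ and $\alpha=1,\dots,p$. They couple to a gauge-singlet complex symmetric $k\times k$ matrix $H$ through
\begin{equation}\label{eq:seedA}
\mathcal L\supset-\frac y2H^{ij}\,\psi_{i\alpha}\cdot\psi_{j\alpha}+{\rm h.c.}
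\end{equation}
The theory has an $SU(k)$ chiral symmetry. It also has an exact $\ZZ_2$ one-form symmetry~\cite{GKSW}, since no dynamical field can screen a spinor Wilson line. The reservoir contains fundamental matter and adds no such symmetry.

Fix $k\ge2$, take $K$ large, and let $p$ be the largest integer compatible with asymptotic freedom. There is then a fixed point of the familiar gauge--Yukawa type~\cite{BL}, with $\lambda_2=g_2^2K/16\pi^2=O(1/K)$ and
\begin{equation}\label{eq:fpA}
\frac{y^2Kp}{32\pi^2}\simeq3\lambda_2\,,\quad V_S\simeq\frac{y^2}{2}\tr(H^\dagger H)^2\,,\quad\gamma\simeq6\lambda_2\,.
\end{equation}
It satisfies conditions (i)--(iii) (End Matter).

Choose $\zeta<0$. The potential $V_S-m^2\tr H^\dagger H$ is minimized at $H^\dagger H=(m^2/y^2)\mathbf 1$, with loop corrections of relative order $\lambda_2$. The chiral symmetry breaks to $SO(k)$. Thermal corrections to the condensate are of relative order $T^2/v^2$, with $v=m/y$, so the order survives. With gauge group $SU(K)$, Dirac quarks, and a general complex matrix $H$, the same calculation gives $SU(k)_L\times SU(k)_R\to SU(k)_V$ at all temperatures, for every $k\ge2$.

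All quarks now have mass $m$ at leading order. Below $m$ the gauge sector of the model~(\ref{eq:seedA}) is pure $Spin(K)$ Yang--Mills theory. The Goldstone bosons couple to it only through irrelevant operators, and the overall phase of $H$ is an axion that relaxes the effective $\theta$-angle to zero. The strong scale is
\begin{equation}
\Lambda\sim m\,\exp\Big(-\frac{3}{22\lambda_2}\Big)\,,
\end{equation}
up to a power of $\lambda_2$. The ratio $\Lambda/m$ is tiny but independent of $N$, so $T/\Lambda\to0$ as $N\to\infty$.

At this point we use one nonperturbative input, which is standard although unproved: pure Yang--Mills theory is gapped and confining for $T\ll\Lambda$. It follows that, for large enough finite $N$, the spinor Polyakov loop $P$ satisfies
\begin{equation}\label{eq:conf}
\langle P\rangle_T=0\,,\qquad \langle P(\mathbf r)P^\dagger(0)\rangle_T\sim e^{-\Sigma|\mathbf r|/T}\,,
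\end{equation}
with $\Sigma\sim\Lambda^2\propto T^2$. Static quarks are confined at every temperature. Heating raises the string tension fast enough that the deconfinement transition is never reached. At $T=0$ the same theory is conformal and does not confine.

\emph{Superconductivity without a Landau pole.}---Our second seed is a $Spin(K)$ gauge theory with $K-1$ real scalars in the vector representation, which form a $K\times(K-1)$ matrix $\phi$. There are $F\simeq21K/4$ vector Weyl fermions. Of these, $p=K/10$ couple to gauge-singlet Weyl fermions $\chi$ through
\begin{equation}\label{eq:seedB}
\mathcal L\supset-y\,\psi_{i\alpha}\,\phi_{ij}\,\chi_{j\alpha}+{\rm h.c.}\,,\qquad\alpha=1,\dots,p\,.
\end{equation}
The potential is
\begin{equation}\label{eq:VB}
V_S=4\pi^2\Big[\frac hK\tr(\phi^T\phi)^2+\frac f{K^2}(\tr\phi^T\phi)^2\Big]\,.
\end{equation}
For large $K$ there is a fixed point that satisfies (i)--(iii), with $\lambda_2=O(1/K)$ and (End Matter)
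\begin{equation}\label{eq:fpB}
h\simeq0.052\,\lambda_2\,,\quad f\simeq1.89\,\lambda_2\,,\quad\gamma\simeq1.49\,\lambda_2\,.
\end{equation}

Again choose $\zeta<0$. Because $h>0$, the minimum has equal singular values,
\begin{equation}
\phi^T\phi=v^2\,\mathbf 1_{K-1}\,,\qquad v^2\simeq\frac{Km^2}{16\pi^2(h+f)}\,.
\end{equation}
The columns of $\phi/v$ are $K-1$ orthonormal vectors in $\mathbb R^K$. Such frames form a single orbit of $SO(K)$ with trivial stabilizer. Hence all flat directions are eaten, and $Spin(K)$ is Higgsed to $\ZZ_2$. Every gauge boson of this factor has a Meissner mass,
\begin{equation}
m_{\rm M}^2=g_2^2v^2\simeq0.51\,m^2\quad\text{or}\quad m_{\rm M}^2=\tfrac12g_2^2v^2\,,
\end{equation}
where the first value applies to the generators that rotate the columns of $\phi$ into each other. These masses are much larger than $T$ and proportional to it.

No ordinary symmetry is broken, since each flavor rotation of $\phi$ can be compensated by a gauge rotation. The phase is nevertheless sharply different from a plasma. Spatial spinor Wilson loops obey a perimeter law, whereas in a plasma they obey an area law. The vortices classified by $\pi_1(SO(K))=\ZZ_2$ are stable, and their tension is of order $v^2\gg T^2$, so they do not proliferate. The static long-distance theory is a $\ZZ_2$ gauge theory, which is the topological order of a charge-two superconductor~\cite{HOS}. The screened gauge field is here non-Abelian and its coupling sits at a fixed point. The temperature therefore has no upper limit.

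One may also take the gauge group to be $SO(K)$, with the same local dynamics. The $\ZZ_2$ one-form symmetry is then magnetic, and a pair of static test monopoles is joined by a vortex. This gives a linear potential and an unbroken one-form symmetry at all temperatures, with no assumption about Yang--Mills confinement.

\emph{Summary.}---A Banks--Zaks reservoir can be matched to any seed that satisfies (i)--(iii), and the thermal state of the resulting finite-$N$ CFT then contains the vacuum phase of the mass-deformed seed. This extends the superfluid of Ref.~\cite{HS} to a general class of phases. It yields chiral symmetry breaking for any number of flavors, superconductivity with no maximal temperature, and, given low-temperature Yang--Mills confinement, confinement at every temperature.

The construction has three limitations. Equation~(\ref{eq:integer}) shows that a suitable $N_f$ exists but does not give it in closed form, because $x_0$ depends on $\gamma$ to all orders. The theories are large, and the confining one needs $N$ exponentially large in $1/\lambda_2$. Finally, the fixed points must be tuned: the one built on the seed~(\ref{eq:seedA}) has four relevant singlets, compared with five in Ref.~\cite{HS}.

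\section*{End Matter}
\appendix

\section{General \texorpdfstring{$\beta$}{beta}-functions}

We use the standard results~\cite{MV,LWX} for real scalars $\phi_a$ and Weyl fermions, with fermion mass matrix $\cM=Y_a\phi_a$ and vector mass matrix $M_V$. At one loop, in Landau gauge,
\begin{align}
16\pi^2\gamma_{ab}={}&\operatorname{Re}\tr Y_a^\dagger Y_b-3g^2C_S\delta_{ab}\,,\nonumber\\
16\pi^2\beta_V={}&\tfrac12\tr(V'')^2+\tfrac32\tr M_V^4-\tr(\cM^\dagger\cM)^2\nonumber\\
&+16\pi^2\gamma_{ab}\,\phi_a\partial_bV\,,\label{eq:general}\\
16\pi^2\beta_{Y_a}={}&\tfrac12\big(Y_bY_b^\dagger Y_a+Y_aY_b^\dagger Y_b\big)+2Y_bY_a^\dagger Y_b\nonumber\\
&+Y_b\operatorname{Re}\tr Y_b^\dagger Y_a-3g^2\{C_F,Y_a\}\,.\nonumber
\end{align}
Through two loops the gauge coupling obeys
\begin{align}
\beta_g&=-\frac{b_0g^3}{16\pi^2}-\frac{g^3}{(16\pi^2)^2}\Big[b_1g^2+\frac{\tr C_FY_aY_a^\dagger}{\dim G}\Big]\,,\nonumber\\
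b_0&=\tfrac{11}3C_A-\tfrac23S_F-\tfrac16S_S\,,\\
b_1&=\tfrac{34}3C_A^2-\big(2C_F+\tfrac{10}3C_A\big)S_F-\big(2C_S+\tfrac13C_A\big)S_S\,.\nonumber
\end{align}
Here $C$ denotes a quadratic Casimir and $S$ a total Dynkin index. For $Spin(K)$ we normalize the vector to have index one. Its Casimir is then $(K-1)/2$, and $C_A=K-2$.

\section{The portal at finite \texorpdfstring{$N$}{N}}

For the potential~(\ref{eq:V}), Eq.~(\ref{eq:general}) gives
\begin{align}
\beta_u={}&2(1+4\eta^2)u^2-6(1-\eta^4)\lambda_1u+2\zeta^2\nonumber\\
&+\tfrac32(1+\eta^2-4\eta^4+2\eta^6)\lambda_1^2\,,\nonumber\\
\beta_\zeta={}&\zeta\big[2(1+\eta^2)u-3(1-\eta^4)\lambda_1+\gamma_\cO\big]\label{eq:portal}\\
&+4\sqrt{2/M}\,\eta\,\zeta^2\,,\nonumber\\
\beta_{V_S}={}&\beta_{V_S}\big|_{\zeta=0}+16\pi^2\zeta^2\cO^2\,.\nonumber
\end{align}
The function $\gamma_\cO$ is the anomalous dimension of $\cO$ in the seed, and equals $\gamma$ at the seed's fixed point. The last term of $\beta_\zeta$, which fixes $c$, comes from the mixed block of $V''$. When the seed is a second theory of the reservoir type, these equations agree with those of Ref.~\cite{BMSW}. At higher orders $c\eta$ is proportional to the product of the three-point coefficients of $\sigma$ and of $\cO$, and these stay close to their nonzero free values.

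The all-order properties used in Eq.~(\ref{eq:reduced}) follow by cutting a diagram at its portal vertices. The seed pieces do not depend on $N$. A connected reservoir piece with $l$ insertions of $\sigma$ and no external legs has one free scalar color index at leading order, and scales as $N\eta^l=\eta^{l-2}$. For $l=1$ it is a scaleless tadpole and vanishes. Each external $\Phi$ line with $l$ insertions scales as $\eta^l$, and joining two such lines inside the reservoir costs $\eta^2$. These factors supply at least the $\eta$ and $\eta^2$ that are absorbed in the definitions of $\zeta$ and $u$. Portal corrections to the reservoir's gauge vertices carry further positive powers of $\eta$. Negative powers of $\eta$ therefore never occur.

The Lagrangian depends on $\zeta$ only through $\zeta\eta$, and color factors depend only on $N=\eta^{-2}$. This gives the evenness under $(\zeta,\eta)\to(-\zeta,-\eta)$. A diagram with one portal vertex and external legs in only one sector contains a scaleless tadpole, so $\beta_q$ has no term linear in $\zeta$.

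\section{The two seeds}

In both seeds we set $\kappa=b_0/K$ and take as many fermions as asymptotic freedom allows, so that $0<\kappa=O(1/K)$. The $\theta$-angle and the phase of $y$ can be removed by field redefinitions. The $\beta$-functions below have relative corrections $O(1/K)$. After all couplings are divided by $\kappa$, a nondegenerate zero of the displayed equations persists for every sufficiently large $K$.

\emph{The confining seed.}---The kinetic term of $H$ is $\tr\partial H^\dagger\partial H$, and $M=k(k+1)$. The symmetry includes $SU(k)$, $O(p)$, and the nonanomalous axial $\ZZ_{2F}$. For large $F$ it allows one scalar bilinear, one Yukawa coupling, and two quartic couplings. Define $\alpha=y^2Kp/32\pi^2$ and
\begin{equation}
V_S=\frac{32\pi^2}{Kp}\Big[h\tr(H^\dagger H)^2+f(\tr H^\dagger H)^2\Big]\,.
\end{equation}
We have $\tr(\cM^\dagger\cM)^n=Kp\,y^{2n}\tr(H^\dagger H)^n$, so $H$ has anomalous dimension $\alpha$. At fixed $k$, loops of $H$ are suppressed by $1/(Kp)$. With $\kappa=[11(K-2)-2F]/3K$ and $b_1\simeq-\frac{25}2K^2$,
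\begin{equation}
\begin{aligned}
\beta_{\lambda_2}&=2\lambda_2^2\big(\tfrac{25}2\lambda_2-\kappa\big)\,,&\beta_\alpha&=2\alpha(\alpha-3\lambda_2)\,,\\
\beta_h&=4\alpha h-2\alpha^2\,,&\beta_f&=4\alpha f\,.
\end{aligned}
\end{equation}
The zero is $\lambda_2=2\kappa/25$, $\alpha=3\lambda_2$, $h=\alpha/2$, $f=0$, and it has $\gamma=2\alpha$. This is Eq.~(\ref{eq:fpA}). The Jacobian is triangular, with positive eigenvalues $25\lambda_2^2$, $2\alpha$, $4\alpha$, and $4\alpha$. The conditions $h>0$ and $h/k+f>0$ survive the corrections, so the potential is positive and favors equal singular values. For $SU(K)$ with $F=kp$ Dirac flavors, the same equations hold with $Kp\to2Kp$ and $\kappa=(11K-2F)/3K$.

For this seed the coefficient $b$ in Eq.~(\ref{eq:reduced}) is easy to find. By Eq.~(\ref{eq:portal}), the portal shifts $u$ by $\zeta^2/\gamma$ and $V_S$ by $-8\pi^2(\zeta^2/\gamma)\cO^2$. These shifts change $\gamma_\sigma$ by $2\zeta^2/\gamma$ and $\gamma_\cO$ by $-2(1+2/M)\zeta^2/\gamma$. Hence $b\simeq-4/(M\gamma)$. At the coupled fixed point the slope of $\beta_\zeta$ is $2b\zeta^2<0$, and the relevant singlets are $\sigma$, $\cO$, $\sigma^2$, and $\sigma\cO$.

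\emph{The superconducting seed.}---Let $K$ be a multiple of ten. The symmetry includes $O(K-1)\times SU(p)\times SU(F-p)$, and it allows only the marginal couplings in Eqs.~(\ref{eq:seedB}) and~(\ref{eq:VB}) besides $g_2$. Let $\alpha=y^2K/16\pi^2$, and let $d_i$ be the singular values of $\phi$. For each pair $i<j$ there is a vector with mass squared $g_2^2(d_i^2+d_j^2)/2$, and there are two scalar modes with
\begin{equation}
\frac{V_S''}{16\pi^2}=\frac f{K^2}\sum_nd_n^2+\frac hK\big(d_i^2+d_j^2\pm d_id_j\big)\,.
\end{equation}
The remaining $O(K)$ bosonic modes are subleading. The fermions give $\tr(\cM^\dagger\cM)^n=2p\,y^{2n}\sum_id_i^{2n}$. With $p=K/10$, the field $\phi$ has anomalous dimension $\gamma_\phi=\frac15\alpha-\frac32\lambda_2$, and
\begin{equation}
\begin{split}
\beta_{\lambda_2}&=2\lambda_2^2\big(\tfrac{51}4\lambda_2-\tfrac1{10}\alpha-\kappa\big)\,,\\
\beta_\alpha&=2\alpha\big(\tfrac65\alpha-\tfrac32\lambda_2\big)\,,\\
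\beta_h&=4h^2+4\gamma_\phi h+\tfrac32\lambda_2^2-\tfrac45\alpha^2\,,\\
\beta_f&=2f^2+(8h+4\gamma_\phi)f+6h^2+\tfrac32\lambda_2^2\,.
\end{split}
\end{equation}
Here $\kappa=(21K-43-4F)/6K$, and $\gamma=2f+4h+2\gamma_\phi$.

The first two equations have the nondegenerate zero $\lambda_2=8\kappa/101$, $\alpha=5\lambda_2/4$, where $\gamma_\phi=-5\lambda_2/4$. The third becomes $4h^2-5\lambda_2h+\lambda_2^2/4=0$. We take its smaller root, and then the larger root for $f$:
\begin{equation}
\begin{gathered}
\frac h{\lambda_2}=\frac{5-\sqrt{21}}8\,,\qquad
\frac\gamma{\lambda_2}=\sqrt{\frac{15\sqrt{21}-51}{8}}\,,\\
f=\frac{\sqrt{21}}4\lambda_2+\frac\gamma2\,.
\end{gathered}
\end{equation}
All three quantities are real and positive, and they give Eq.~(\ref{eq:fpB}). The remaining eigenvalues of the Jacobian are $-\sqrt{21}\lambda_2$ and $2\gamma$, so conditions (i)--(iii) hold.

\section{The global minimum}

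Let $Nw(j,T)$ be the change in the free energy density of the isolated reservoir when $j\,\Phi^\dagger\Phi$ is added to its potential. Let $\cF_S(J,T)$ be the free energy density of the isolated seed deformed by $J\cO$. At large $N$ the variable $s=\Phi^\dagger\Phi/N$ is classical, and its effective potential is
\begin{equation}\label{eq:F}
\begin{split}
\cF(s)&=N\,U(s,T)+\cF_S\big(16\pi^2\zeta\sqrt N s,\,T\big)\,,\\
U(s,T)&=\sup_j\,\big[w(j,T)-js\big]\,.
\end{split}
\end{equation}
Both $w$ and $\cF_S$ are homogeneous of dimension four, with $j$ of dimension $2+\gamma$ and $J$ of dimension $2-\gamma$. A contact term $J^2$ in $\cF_S$ would be the relevant coupling $\sigma^2$, which is tuned away at the fixed point. Because the quartic potentials are strictly positive, both functions are finite for either sign of the source, including at $T=0$. Hence
\begin{equation}\label{eq:bounds}
\begin{split}
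|w|&\le C_1\big(T^4+|j|^{4/(2+\gamma)}\big)\,,\\
|\cF_S|&\le C_2\big(T^4+|J|^{4/(2-\gamma)}\big)\,,
\end{split}
\end{equation}
with constants that do not depend on $N$.

The exponents $4/(2\pm\gamma)$ are H\"older conjugate, so the first bound gives $U\ge C_3|s|^{4/(2-\gamma)}-C_1T^4$ with $C_3>0$. Since $\Phi$ has a positive thermal mass, $w$ is smooth near $j=0$, with $w(0,T)=0$ and slope $s_0$. It follows that $U\ge0$, with equality only at $s=s_0$. Define $R=T^4+|s|^{4/(2-\gamma)}$. For each $\delta>0$ there is then a constant $c_\delta>0$ such that
\begin{equation}
U\ge c_\delta R\qquad\text{whenever}\quad|s-s_0|\ge\delta\,T^{2-\gamma}\,.
\end{equation}

By Eq.~(\ref{eq:m}), $(|\zeta|\sqrt N)^{4/(2-\gamma)}\sim N\ve$. The second bound in Eq.~(\ref{eq:bounds}) therefore shows that the seed term in Eq.~(\ref{eq:F}) is at most $C_4N\ve R$ in magnitude. Outside the $\delta$-neighborhood of $s_0$ we get
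\begin{equation}
\cF(s)\ge N(c_\delta-C_4\ve)R\,,
\end{equation}
while $\cF(s_0)=O(N\ve T^4)$. For large $N$ the global minimum lies inside the neighborhood. There $U$ has positive curvature, and stationarity gives $s/s_0-1=O(\ve)$. At $T=0$ the same inequality shows that the conformal vacuum $s=0$ is stable.

At the coupled fixed point the exact effective potential is also homogeneous, with exponents shifted by $O(\zeta^2)$. It is therefore enough to apply these inequalities on the compact curve $R=1$, where the shifts are a small correction. They cannot accumulate into a new minimum at large $|s|$.

\end{document}
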